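# The concentration property without symmetry or independence: the least singular value of a log-concave matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lv proved the Fan–Lv concentration property for matrices with independent, spherical, strongly log-concave rows and aspect ratio bounded away from one. We remove the independence, the symmetry and the restriction on the aspect ratio, and we find the optimal lower bound. For an isotropic strongly log-concave $N\times n$ matrix with $d=N-n+1\ge1$, the least singular value is at least of order $d/(\sqrt N\log(2N/d))$, and this order is attained for every $N\ge n$. For arbitrary isotropic log-concave matrices the same bound holds up to a power of $\log N$. The extremal example gives a negative answer to a question of Fernandez, Livshyts and Mui.

## 1. Introduction

Regard a random $N\times n$ matrix $A$, $N\ge n$, as a vector in $\mathbb R^{Nn}$. It is *isotropic* if it has mean zero and identity covariance. It is *$\kappa$-strongly log-concave* if its density is $e^{-\kappa|A|^2/2}$ times a log-concave function, where $|\cdot|$ is the Euclidean norm. Write $s_1\le\dots\le s_n=\|A\|$ for its singular values, and put
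$$d=N-n+1,\qquad \sigma=\frac{d}{\sqrt N\,\log(2N/d)},\qquad \hat\varepsilon=\varepsilon\log^5(e/\varepsilon)\quad(0<\varepsilon\le1).$$

### Known results

An $n\times p$ matrix $Z$ has the *concentration property* of Fan and Lv [FL] if, for every $n\times\tilde p$ submatrix $\tilde Z$ with $\tilde p>cn$, the eigenvalues of $\tilde p^{-1}\tilde Z\tilde Z^T$ lie in $[1/c_1,c_1]$ with probability at least $1-e^{-c_2n}$. Here $c,c_1>1$ and $c_2>0$ are constants. Lv [Lv, Theorem 1] proved this for i.i.d. isotropic rows that are spherically symmetric, strongly log-concave, and satisfy a lower bound on $\mathbb E|Z_{11}|$.

For independent log-concave vectors, the limiting extreme eigenvalues are known [CT], and the square case was treated in [AGLPT]. The strongest results we know that allow dependence are due to Fernandez, Livshyts and Mui [FLM]. For isotropic log-concave $A$ they prove the following.

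* If $N\ge(1+\lambda)n$, then $s_1\ge c(\lambda)\sqrt N$ with probability at least $1-e^{-cN}$. Their net argument gives a constant $c(\lambda)$ that is exponentially small in $1/\lambda$.
* If the columns are independent, or if $N=n$ and the law is unconditional, then the Rudelson–Vershynin estimate [RV] holds:
$$\mathbb P\big(s_1\le\varepsilon(\sqrt{N+1}-\sqrt n)\big)\le(C\varepsilon)^d+e^{-cN}.\tag{1}$$

The first result already removes independence and symmetry from Lv's theorem at a fixed aspect ratio. Whether (1) holds for all isotropic log-concave matrices is posed in [FLM] as an open problem.

### New results

**Theorem 1.** Let $A$ be isotropic and $\kappa$-strongly log-concave. For all $N\ge n\ge1$ and $0<\varepsilon\le1$,
$$\mathbb P\big(s_1\le\varepsilon\sigma\ \text{ or }\ s_n\ge C_\kappa\sqrt N\big)\le(C_\kappa\hat\varepsilon)^d+e^{-2N},$$
where $C_\kappa$ depends only on $\kappa$.

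**Theorem 2.** For all $N\ge n\ge1$ there is an isotropic, $\frac13$-strongly log-concave $N\times n$ matrix, invariant under left and right orthogonal multiplication, with $\mathbb Es_1\le C\sigma$.

Thus $\sigma$ is the optimal scale at every aspect ratio. For square matrices it has order $1/(\sqrt n\log n)$. Since $\sqrt{N+1}-\sqrt n\asymp d/\sqrt N$, Theorem 2 shows that (1) fails for general isotropic log-concave matrices whenever $d/N\to0$.

**Corollary (concentration property).** Let $Z$ be an isotropic, $\kappa$-strongly log-concave $n\times p$ matrix. Let $\tilde Z$ be an $n\times\tilde p$ submatrix with $\tilde p\ge n$, and put $\theta=(\tilde p-n+1)/\tilde p$. With probability at least $1-e^{-(\tilde p-n+1)}$, all eigenvalues of $\tilde p^{-1}\tilde Z\tilde Z^T$ lie in
$$\Big[\frac{c_\kappa\,\theta^2}{\log^2(2/\theta)},\ C_\kappa\Big].$$

This is Theorem 1 for $\tilde Z^T$, with $\varepsilon$ chosen so that $C_\kappa\hat\varepsilon\le e^{-2}$. It contains Lv's theorem, and its dependence on $\theta$ is optimal by Theorem 2.

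Strong log-concavity can be dropped at a polylogarithmic cost.

**Theorem 3.** Let $A$ be any isotropic log-concave matrix with $N\ge\max(n,10)$. Then
$$\mathbb P(s_1\le\varepsilon\sigma)\le(\hat\varepsilon\log^CN)^d+CN^{-c}.$$
More precisely, for $2\le L\le\log^3N$,
$$\mathbb P(s_1\le\varepsilon\sigma)\le\Big(L^C\Big(1+\frac{\log^2N}{d}\Big)^4\hat\varepsilon\Big)^d+4\,\mathbb P(\|A\|>L\sqrt N)+CN^{-c}.$$

We do not know whether $\hat\varepsilon$ can be replaced by $\varepsilon$, or whether the power of $\log N$ in Theorem 3 can be removed.

**Method.** We condition on $Av$ and $A^Tu$, where $u,v$ are approximate singular vectors. Displacement interpolation [Mc] then lets us increase $u^TAv$ while moving the rest of $A$ only slightly (Section 3). We use this first to count small singular values (Section 4) and then to exclude them (Section 5).

The volume argument in Lemma 5 is in the spirit of Sudakov minoration for log-concave measures [MMP]. The test vector in Section 5 is a variant of the one in [SST]. The example in Theorem 2 is suggested by the logarithmic singularity of the equilibrium density for the Freud weight $e^{-|x|}$; see [CKM] for the Hermitian ensemble.

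## 2. Tools and the main proposition

The letters $c,C$ denote positive absolute constants, and $\|\cdot\|_*$ is the nuclear norm. Spheres carry their uniform probability measures, while $|S^{m-1}|\le(C/\sqrt m)^m$ denotes surface area. Marginals preserve log-concavity and $\kappa$-strong log-concavity. We also use the following facts.

**(T1)** A log-concave density $g$ on $\mathbb R^m$ with covariance between $\frac12I$ and $2I$ satisfies $C^{-m}\le\sup g\le C^m$. The upper bound is the slicing theorem of Klartag and Lehec [KL].

**(T2)** A log-concave density on $\mathbb R^m$ is at least $e^{-m}$ times its supremum at its barycenter [Fr]. A symmetric convex body satisfies $\operatorname{vol}(\mathcal K)\operatorname{vol}(\mathcal K^\circ)\le\operatorname{vol}(B_2^m)^2$ (Blaschke–Santaló).

**(T3)** Under a $\kappa$-strongly log-concave law, a 1-Lipschitz function exceeds its mean by $t$ with probability at most $e^{-\kappa t^2/2}$. If an $N\times n$ matrix $X$ satisfies $\mathbb P(u^TXv\ge t)\le e^{-\kappa t^2/2}$ for all unit $u,v$ and all $t>0$, then the usual net argument gives $\mathbb P(\|X\|\ge C\sqrt{N/\kappa})\le e^{-3N}$.

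**(T4)** (Brenier and McCann; see [Mc].) Given probability densities $f_0,f_1$ on $\mathbb R^m$, the gradient $S$ of some convex function satisfies $f_1(S)\det DS=f_0$, $f_0$-almost everywhere. For $0\le\theta<1$, the map $S_\theta=(1-\theta)\mathrm{Id}+\theta S$ is injective and $\det DS_\theta\ge(\det DS)^\theta$. Moreover, $\int_{\{f_0>0\}}F(S_\theta)\det DS_\theta\le\int F$ for all $F\ge0$.

We count small singular values with the increasing function
$$k(\eta)=\sum_{i=1}^n\frac{\eta^2}{s_i^2+\eta^2}.$$
Let $\psi(y)$ be $\log(1+y^2)$ or $\log(4+y^4)$. Then $|\psi'(y)|\le C(1+y^2)^{-1/2}$ and $|\psi''|\le C$. By Taylor's formula and Mirsky's inequality $\sum(s_i(A')-s_i(A))^2\le|A'-A|^2$,
$$|A'-A|\le\rho\eta\ \Longrightarrow\ \Big|\sum_i\psi\Big(\frac{s_i(A')}\eta\Big)-\sum_i\psi\Big(\frac{s_i(A)}\eta\Big)\Big|\le C\big(\rho\sqrt{k(\eta)}+\rho^2\big),\tag{2}$$
where $k$ is computed for $A$.

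**Standing assumptions for Sections 3–5.** Let $L\ge2$, and set
$$r=L^{-C_1},\qquad\Lambda=C_2r^{-2}\big(1+(\kappa d)^{-1/2}\big).$$
Assume that $r^{-2}\le n\le N\le2n$, that $A$ has a $\kappa$-strongly log-concave density $f$, and that
$$\tfrac12I\preceq\operatorname{Cov}A\preceq2I,\qquad\mathbb P(\|A-\mathbb EA\|\le L\sqrt n)\ge\tfrac34,\qquad\|\mathbb EA\|\le r\sqrt n.\tag{H}$$

**Proposition 4.** Under these assumptions, $\mathbb P(s_1\le\varepsilon\sigma)\le(C\Lambda^8\hat\varepsilon)^d+e^{-\kappa n^2/2}$.

The constants are chosen as follows. Two error terms below contain a factor $C_0^ne^{-bn}$, where $C_0$ always denotes an absolute constant independent of $b,C_1,C_2$. Fix $b$ so that these factors are at most 1. Then take $C_1$, and after it $C_2$, sufficiently large.

In particular $n$ is large, so $1/n\le\sigma\le d/\sqrt N\le\min(\sqrt d,\sqrt n)$. Since $\mathbb E|A|\le3n$, (T3) shows that
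$$\mathcal B=\{|A|\le4n\}\quad\text{satisfies}\quad\mathbb P(\mathcal B^c)\le e^{-\kappa n^2/2}.$$

## 3. Two geometric lemmas

For unit vectors $u\in\mathbb R^N$ and $v\in\mathbb R^n$, let
$$T=T_{u,v}=\{av^T+uw^T:\ a\in\mathbb R^N,\ w\in\mathbb R^n\}.$$
This space has dimension $N+n-1$, and $T^\perp=\{B:Bv=0,\ B^Tu=0\}$. The orthogonal projection $\Pi_TA$ determines $Av$ and $A^Tu$. By (T1), its density satisfies
$$g_{u,v}(\xi)=\int_{\xi+T^\perp}f\le C_0^n.$$

**Lemma 5.** Outside a set of pairs $(u,v)$ of measure at most $e^{-bn}$, we have $g_{u,v}(\xi)\ge r^{Cn}$ for all $\xi\in T_{u,v}$ with $|\xi|\le2r\sqrt n$.

We call pairs with this property *good*.

*Proof.* Put $X=A-\mathbb EA$ and $\mathcal C=\{\|X\|\le L\sqrt n\}$. For a large absolute constant $M$, define
$$h(\Theta)=n^{-1/2}\Big(\big\|\langle\Theta,X\rangle_+\mathbf 1_{\mathcal C}\big\|_{L^{Mn}}+|\Theta|\Big).$$
This function is sublinear, and $h(\Theta)\le2L\|\Theta\|_*$.

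*Step 1. If $E$ is a subspace of dimension at most $4n$ and $\delta>0$, then $E\cap\{h\le\delta\}$ is covered by at most $e^{Mn}$ balls of radius $\delta$.*

We may assume $\dim E=4n$. If the claim fails, the set contains a $\delta$-separated family $\mathcal F$ of size $\lceil e^{Mn}\rceil$. Let
$$\mathcal K=\{\xi\in E:\ |\xi|\le8\sqrt n,\ \ \langle\Theta,\xi\rangle\le e^2\delta\sqrt n\text{ for all }\Theta\in\mathcal F\}.$$
By Markov's inequality, $\mathbb P(\Pi_EX\in\mathcal K)\ge\frac34-\frac18-|\mathcal F|e^{-2Mn}\ge\frac12$.

Let $g$ be the density of $\Pi_EX$ conditioned on $\mathcal K$, and let $z$ be its barycenter. Then $|z|\le2$ by Cauchy–Schwarz, and $g\le C^n$ by (T1). The log-concave density $g*g$ is supported in a ball of volume at most $C^n$. Hence (T2) gives
$$C^{-n}\le g*g(2z)=\int g(z+w)g(z-w)\,dw.$$
So the symmetric body $\mathcal K_0=(\mathcal K-z)\cap(z-\mathcal K)$ has volume at least $C^{-n}$.

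For $\Theta\in\mathcal F$, $|w|\le\delta/2$ and $\xi\in\mathcal K$, the bound $|\Theta|\le\delta\sqrt n$ gives $\langle\Theta+w,\xi-z\rangle\le15\delta\sqrt n$. The disjoint open balls of radius $\delta/2$ in $E$ about the points of $\mathcal F$ therefore lie in $15\delta\sqrt n\,\mathcal K_0^\circ$. By Blaschke–Santaló,
$$|\mathcal F|\le C^n(30\sqrt n)^{4n}\operatorname{vol}(B_2^{4n})\le (C')^n.$$
Here $C'$ does not depend on $M$. This is a contradiction for large $M$.

*Step 2. There is $\varepsilon_0\in[L^{-C},1]$ with the following property. For a subspace $F$ of dimension at most $n$, let $\mathcal S_F$ consist of the unit rank-one matrices $\Theta\perp F$ such that $h(\Theta+\Theta')<\varepsilon_0$ for some $\Theta'\in F$. Then the unit left factors of elements of $\mathcal S_F$ form a set of measure at most $\frac12e^{-bn}$, and so do the unit right factors.*

Suppose that a subset of $\mathcal S_F$ has diameter at most $\rho$, where $\varepsilon_0\le L\rho^2$. Fix an element $a_0v_0^T$ of it. For any element $\Theta=av^T$ of the subset, with all factors unit vectors, we have $|\Pi_{a_0^\perp}a|\le\rho$ and $|\Pi_{v_0^\perp}v|\le\rho$. The component of $\Theta$ orthogonal to $T_{a_0,v_0}$ is
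$$\Gamma=(\Pi_{a_0^\perp}a)(\Pi_{v_0^\perp}v)^T,\qquad\|\Gamma\|_*=|\Gamma|\le\rho^2.$$
Thus $\Theta+\Theta'-\Gamma$ lies in $T_{a_0,v_0}+F$, and $h(\Theta+\Theta'-\Gamma)\le3L\rho^2$. Apply Step 1 in this subspace and project onto $F^\perp$. Our subset splits into at most $e^{Mn}$ parts of diameter at most $6L\rho^2+2\rho^2\le8L\rho^2$.

Put $\rho_i=2^{-2^i}/(8L)$, so that $\rho_{i+1}=8L\rho_i^2$. The unit rank-one matrices split into $(CL)^{3n}$ parts of diameter at most $\rho_0$. If $\varepsilon_0=\rho_j/8$, we can refine $j$ times. This splits $\mathcal S_F$ into $(CL)^{3n}e^{jMn}$ parts of diameter at most $\rho_j$.

Within one part, the left factors lie within $\rho_j$ of a line, and so do the right factors. Each of the two measures in question is therefore at most
$$(CL)^{3n}e^{jMn}(C\rho_j)^{n-1}.$$
This is at most $\frac12e^{-bn}$ for some $j$ with $2^j\le C\log L$, which proves Step 2.

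*Step 3.* Discard $u$ if it is a left factor of $\mathcal S_{\{0\}}$. For each remaining $u$, discard $v$ if it is a right factor of $\mathcal S_F$ with $F=\{uw^T:w\in\mathbb R^n\}$. The discarded pairs have measure at most $e^{-bn}$.

Fix a remaining pair and a unit $\Theta\in T$. Write $\Theta=av^T+uw^T$ with $a\perp u$, so that $|a|^2+|w|^2=1$. Then
$$h(\Theta)\ge\varepsilon_0|a|\qquad\text{and}\qquad h(\Theta)\ge\varepsilon_0|w|-2L|a|.$$
Use the first bound if $|a|\ge\varepsilon_0/(8L)$, and the second otherwise. For large $C_1$ we get $h(\Theta)\ge\varepsilon_0^2/(8L)\ge13r$.

Since $n^{-1/2}\le r$, the variable $\langle\Theta,X\rangle_+\mathbf 1_{\mathcal C}$ has $L^{Mn}$ norm at least $12r\sqrt n$. It is bounded by $2L\sqrt n$, so it exceeds $6r\sqrt n$ with probability at least $(3r/L)^{Mn}$. As $|\langle\Theta,\mathbb EA\rangle|\le2r\sqrt n$,
$$\mathbb P(\langle\Theta,A\rangle>2r\sqrt n)\ge r^{2Mn}\quad\text{for every unit }\Theta\in T.\tag{3}$$

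Write $g=g_{u,v}$. Integrating $\sqrt{g(\xi)g(\xi_0)}\le g((\xi+\xi_0)/2)$ in $\xi$ gives $\int\sqrt g\le2^{3n}(\sup g)^{-1/2}\le C^n$. Hence $\mathbb P(g(\Pi_TA)<\lambda)\le C^n\sqrt\lambda<r^{2Mn}$ for $\lambda=r^{C'n}$ with $C'$ large. By (3), the convex set $\{g\ge\lambda\}$ meets every half-space $\{\langle\Theta,\cdot\rangle>2r\sqrt n\}$ with $|\Theta|=1$. By separation, it contains the ball of radius $2r\sqrt n$. ∎

**Lemma 6 (sliding).** Let $(u,v)$ be good, and let $\xi\in T$ satisfy $|\xi|\le r\sqrt n$. There is a matrix-valued function $V$ on $\xi+T^\perp$, with $\Pi_TV=uv^T$, such that

(a) $\displaystyle\int_{\xi+T^\perp}\mathbf 1\{|V|>\Lambda\sqrt d\}\,f\le e^{-bn}$;

(b) for $0\le\tau<r\sqrt n$ and every measurable $F\ge0$,
$$\int_{\xi+T^\perp}F(A+\tau V(A))f(A)\,dA\le e^{\Lambda\tau\sqrt n}\int_{\xi+\tau uv^T+T^\perp}Ff.$$

*Proof.* Put $R=r\sqrt n$, $\xi_1=\xi+Ruv^T$ and $g=g_{u,v}$. Identify parallel fibres by translation. Let $S$ be the map in (T4) between the normalized restrictions of $f$ to $\xi+T^\perp$ and $\xi_1+T^\perp$. Set $V(A)=(S(A)-A)/R$, so that $S_\theta(A)=A+\theta RV(A)$.

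Strong log-concavity and (T4) give
$$f(S_\theta)\det DS_\theta\ge f^{1-\theta}\big(f(S)\det DS\big)^\theta e^{\kappa\theta(1-\theta)R^2|V|^2/2}=f\Big(\frac{g(\xi_1)}{g(\xi)}\Big)^\theta e^{\kappa\theta(1-\theta)R^2|V|^2/2}.$$
Here $g(\xi)/g(\xi_1)\le r^{-Cn}$ by Lemma 5. Multiply by $F(S_\theta)$ and integrate, with $\theta=\tau/R$. This proves (b), since $Cr^{-1}\log(1/r)\le\Lambda$.

With $F=1$ and $\theta=\frac12$, the same integration gives $\int_{\xi+T^\perp}e^{\kappa R^2|V|^2/8}f\le r^{-Cn}$. Since $\kappa R^2\Lambda^2d\ge C_2^2r^{-2}n$, Markov's inequality gives (a). ∎

We use $V$ only on one fibre at a time, so its measurability in $(u,v,\xi)$ is not needed.

## 4. Counting small singular values

**Proposition 7.** Let $K^*=\sup_{\eta\ge\sigma}\sigma k(\eta)/\eta$. For every $t\ge0$,
$$\mathbb P\big(\mathcal B,\ K^*>C(\Lambda^2d+t)\big)\le e^{-t}.$$

*Proof.* Replace $A$ by its top $n\times n$ block, keeping the numbers $d,\sigma,r,\Lambda$ unchanged. This increases $k$, enlarges $\mathcal B$, and preserves (H) and strong log-concavity. The proofs in Section 3 use no relation between $d$ and the size of the matrix, so both lemmas still apply.

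Define
$$D_0=\prod_i(s_i^2+\eta^2),\qquad D_1=\prod_i(s_i^4+4\eta^4)^{1/2},\qquad\Phi(\eta)=\log\frac{D_1}{D_0}=\sum_i\phi(s_i/\eta),$$
where $\phi(y)=\frac12\log(y^4+4)-\log(y^2+1)$. By (2), a perturbation of $A$ of Euclidean norm at most $\Lambda\sqrt d\,\eta$ changes $\log D_1$ by at most
$$\mathsf e(\eta)=C\Lambda\sqrt{d\,k(\eta)}+C\Lambda^2d.$$

*Step 1. For $1/n\le\eta<r\sqrt n$ and $\mathcal E=\mathcal B\cap\{k(\eta)\ge50(1+\eta^2/r^2)\}$,*
$$\mathbb E\big[\mathbf 1_{\mathcal E}\,e^{\Phi(\eta)-\mathsf e(\eta)}\big]\le Ce^{\Lambda\eta\sqrt n}.\tag{4}$$

For $x,y\in\mathbb R^n$ put $v=x/|x|$, $u=y/|y|$, $\varrho^2=|x|^2+|y|^2$, and
$$q_0=|Ax|^2+|A^Ty|^2+\eta^2\varrho^2,\qquad q_1=|Ax-\eta y|^2+|A^Ty-\eta x|^2+\eta^2\varrho^2.$$
Both forms depend on $A$ only through $\xi=\Pi_TA$. The singular value decomposition gives
$$(2\pi)^{-n}D_j\iint e^{-q_j/2}\,dx\,dy=1\qquad(j=0,1).\tag{5}$$

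Fix $A\in\mathcal E$, and sample $(x,y)$ from the Gaussian density (5) with $j=0$. Then $|x|$ and $|y|$ have the same law. Their second moment is $k(\eta)/\eta^2$, and their variance is at most $\eta^{-2}$ by the Gaussian Poincaré inequality. Also $\mathbb E(|Ax|^2+|A^Ty|^2)\le2n$.

So with probability at least $1-\frac29-\frac14>\frac12$, both norms are within $3/\eta$ of their common mean and $|Ax|^2+|A^Ty|^2\le8n$. In that case $|x|,|y|\ge\sqrt{k(\eta)}/(2\eta)$, whence $|\xi|^2\le32n\eta^2/k(\eta)\le r^2n$. Thus
$$\mathcal G=\big\{\,\big||x|-|y|\big|\le6/\eta,\ \ |\xi|\le r\sqrt n\,\big\}$$
has conditional probability at least $\frac12$. The left side of (4) is therefore at most
$$2(2\pi)^{-n}\iint dx\,dy\int_Td\xi\ \mathbf 1_{\mathcal G}\,e^{-q_0/2}\int_{\xi+T^\perp}\mathbf 1_{\mathcal B}\,D_1e^{-\mathsf e(\eta)}f.\tag{6}$$

Put $\tau=2\eta|x||y|/\varrho^2\le\eta$ and $\alpha=u^TAv$. On $\mathcal G$,
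$$\begin{aligned}q_1(\xi+\tau uv^T)-q_0(\xi)&=(2\alpha\tau+\tau^2+\eta^2)\varrho^2-4\eta|x||y|(\alpha+\tau)\\&=(\eta^2-\tau^2)\varrho^2\le2\eta^2(|x|-|y|)^2\le72.\end{aligned}$$
If $(u,v)$ is good and $|V(A)|\le\Lambda\sqrt d$, then $D_1(A)e^{-\mathsf e(\eta)}\le D_1(A+\tau V)$. Apply Lemma 6(b), translate $\xi$ by $\tau uv^T$, and use (5) with $j=1$. This part of (6) is at most $2e^{36+\Lambda\eta\sqrt n}$.

Two parts remain. The pairs that are not good have measure at most $e^{-bn}$, and their fibres have mass at most $C_0^n$. For good pairs, the exceptional set in each fibre has mass at most $e^{-bn}$. On $\mathcal B$ we have $D_1\le(18n)^n$ by the arithmetic–geometric mean inequality. Also
$$\int_Te^{-q_0/2}d\xi=(2\pi)^{n-1/2}(|x||y|)^{1-n}\varrho^{-1}e^{-\eta^2\varrho^2/2}.$$
In polar coordinates for $x$ and $y$, the two parts contribute at most $(C_0n)^ne^{-bn}|S^{n-1}|^2/\eta$. After enlarging $C_0$, this is at most $C_0^ne^{-bn}\le1$. This proves (4).

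*Step 2.* We have $\phi(y)\le C/(1+y^2)$. So on $\mathcal B\setminus\mathcal E$, for $\eta<r\sqrt n$, we have $\Phi(\eta)\le Ck(\eta)\le C(1+\Lambda\eta\sqrt n)$. For $\eta\ge r\sqrt n$, we have $\Phi(\eta)\le Cn\le C\Lambda\min(\eta\sqrt n,n)$. Together with (4), this shows that
$$Y_\eta=\mathbf 1_{\mathcal B}\Big(\Phi(\eta)-\mathsf e(\eta)-C\Lambda\min(\eta\sqrt n,n)\Big)_+$$
satisfies $\mathbb Ee^{Y_\eta}\le C$ for all $\eta\ge\sigma$. By Jensen's inequality, $Y=\sigma\int_\sigma^\infty Y_\zeta\,\zeta^{-2}d\zeta$ also satisfies $\mathbb Ee^Y\le C$.

*Step 3.* The function $2\phi$ is the centered second difference of $\log(1+y^2)$ with step 1, so $\int_0^\infty\phi=0$. Moreover $\phi$ is positive for $y^2<3/2$, negative for $y^2>3/2$, and asymptotic to $-y^{-2}$. Hence $y^{-1}\int_0^y\phi\ge c/(1+y^2)$ for $y>0$. It follows that
$$\eta\int_\eta^\infty\Phi(\zeta)\frac{d\zeta}{\zeta^2}=\sum_i\frac\eta{s_i}\int_0^{s_i/\eta}\phi\ \ge\ c\,k(\eta).$$
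Consequently $K^*\le C\sigma\int_\sigma^\infty\Phi(\zeta)_+\,\zeta^{-2}d\zeta$. Now $k(\zeta)\le K^*\zeta/\sigma$ for $\zeta\ge\sigma$, and the definition of $\sigma$ gives
$$\sigma\int_\sigma^\infty\min(\zeta\sqrt n,n)\frac{d\zeta}{\zeta^2}=\sigma\sqrt n\,\log\frac{e\sqrt n}\sigma\le Cd.$$
So on $\mathcal B$ we have $K^*\le C(\Lambda\sqrt{dK^*}+\Lambda^2d+Y)$. Since $K^*\le n$ is finite, this gives $K^*\le C(\Lambda^2d+Y)$. Markov's inequality for $e^Y$ finishes the proof. ∎

## 5. Proof of Proposition 4

We need an inequality of Remez type.

**Lemma 8.** Let $p(\tau)=\prod_j(1+\tau\lambda_j)$ with $\lambda_j\in\mathbb C$. Suppose $\Delta>0$, $\ell\ge d\ge1$, and $\sum_j\log(1+\Delta|\lambda_j|)\le\ell$. Then
$$\int_0^\Delta\tau^{d-1}|p(\tau)|\,d\tau\ge(c\,\Delta d^2/\ell^2)^d.$$

*Proof.* By scaling, take $\Delta=1$. Put $y_0=\ell/d\ge1$, $\delta=1/(1+y_0^2)$ and $\tau=\delta(1+y^2)$. Let $d\nu=2\,dy/(\pi(1+y^2))$ on $[0,\infty)$.

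As a polynomial in $y$, the factor $1+\tau\lambda$ is even and equals 1 at $y=i$. The Poisson inequality for the upper half-plane therefore gives $\int\log|1+\tau\lambda|\,d\nu\ge0$. For $y\ge y_0$ we have $\tau\le(y/y_0)^2$. So if $|\lambda|\ge\frac12$,
$$\int_0^{y_0}\log|1+\tau\lambda|\,d\nu\ge-\int_{y_0}^\infty\Big(\log(1+|\lambda|)+2\log\frac y{y_0}\Big)\frac{dy}{y^2}\ge-\frac C{y_0}\log(1+|\lambda|).$$
If $|\lambda|<\frac12$, the same final bound follows from $\log|1+\tau\lambda|\ge-2\tau|\lambda|$ and $\int_0^{y_0}\tau\,d\nu\le1/y_0$.

Summing over the factors gives $\int_0^{y_0}\log|p(\tau)|\,d\nu\ge-Cd$. Also $\nu[0,y_0]\ge\frac12$ and $\int_0^{y_0}\log y\,d\nu\ge-1$. By Jensen's inequality,
$$\int_\delta^1\tau^{d-1}|p(\tau)|\,d\tau\ge\delta^d\int_0^{y_0}y\,|p(\tau)|\,d\nu\ge(c\delta)^d.$$
Since $\delta\ge d^2/(2\ell^2)$, the lemma follows. ∎

For the rest of this section let $\eta=r\sigma/4$. Then $\eta\le r\sqrt d/4$, $\ \eta\sqrt n\le d$, and $1/\eta\le4n^{3/2}$.

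**Lemma 9.** Let $K\ge d$ and $0<s\le\eta$, and put $\mathcal E=\mathcal B\cap\{k(\eta)\le K,\ s/2<s_1\le s\}$. Then
$$\mathbb P(\mathcal E)\le\Big(C\Lambda\,\frac{K^3}{d^3}\,\frac s\eta\,\log^2\frac{e\eta}s\Big)^d.$$

*Proof.* Put $\alpha_0=4s\sqrt{K/d}$ and $\Delta=\eta\Lambda^{-1}\sqrt{d/K}$. We may assume $\alpha_0\le\Delta$, since otherwise the bound exceeds 1.

*Step 1: a test vector.* Let $W=A^TA$ and $Q=W(W+\eta^2I)$. Given $A$, sample $x=Q^{-1/2}G$ with $G$ standard Gaussian. Set $v=x/|x|$, $\alpha=|Av|$ and $u=Av/\alpha$. Then
$$A=\alpha uv^T+u\beta^T+B,\qquad\beta\perp v,\quad B\in T_{u,v}^\perp.$$
Regard $B$ as a map from $v^\perp$ to $u^\perp$, and put $\gamma^2=\alpha^2+|\beta|^2+\eta^2$. We have $v^TQv=\alpha^2\gamma^2$. The matrix $B^TB$ is the Schur complement of the entry $v^TWv=\alpha^2$ in $W$. Hence $\det W=\alpha^2\det(B^TB)$, and $(B^TB)^{-1}$ is the compression of $W^{-1}$ to $v^\perp$.

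Given $A$, the vector $v$ has density $(\det Q)^{1/2}(v^TQv)^{-n/2}$ on the sphere. Using polar coordinates for $Av$, the joint law of $(A,v)$ is therefore
$$|S^{N-1}|\,\alpha^{d-1}\,\omega(A)f(A)\,dB\,d\alpha\,d\beta\,du\,dv,\tag{7}$$
where
$$\omega(A)=\det(B^TB)^{1/2}\,\det(W+\eta^2I)^{1/2}\,\gamma^{-n}.$$

Let $\mathcal E'$ be the event that $A\in\mathcal E$ and
$$\alpha\le\alpha_0,\qquad\frac{n\eta^2}{16K}\le\gamma^2\le r^2n.\tag{8}$$
We claim that $\mathbb P(\mathcal E')\ge e^{-Cd}\,\mathbb P(\mathcal E)$. Fix $A\in\mathcal E$ and write $G$ in an eigenbasis of $W$. With probability at least $e^{-Cd}$,
$$d\le G_1^2\le4d,\qquad\sum_{i\ge2}\frac{\eta^2G_i^2}{s_i^2+\eta^2}\le4K,\qquad\frac n2\le\sum_{i\ge2}G_i^2\le2n.$$
In that case $d/2\le\eta^2|Ax|^2\le8K$, $\ n/2\le|G|^2\le7n$, and $|x|^2\ge d/(2s^2\eta^2)$. Since $\alpha=|Ax|/|x|$ and $\gamma=|G|/|Ax|$, (8) follows. This proves the claim.

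*Step 2: the weight along a slide.* Take a point of $\mathcal E'$ with $(u,v)$ good. By (8), Lemma 6 applies to $\xi=\alpha uv^T+u\beta^T$. Suppose that $|V(A)|\le\Lambda\sqrt d$, and write $V(A)=uv^T+V_0$.

For $0\le\tau\le\Delta$, the matrix $A_\tau=A+\tau V(A)$ has the same $u,v,\beta$, while $(\alpha,B)$ becomes $(\alpha+\tau,B+\tau V_0)$. Also $|A_\tau-A|\le\eta d/\sqrt K$. We treat the three factors of $\omega$ in turn.

* The quantity $\gamma^2$ increases by at most $3\Delta^2$. By (8), $\gamma^{-n}$ decreases by a factor of at most $e^{24d}$.
* By (2) with $\rho=d/\sqrt K$, the determinant $\det(W+\eta^2I)$ changes by a factor of at most $e^{Cd}$.
* Let $B^+=(B^TB)^{-1}B^T$. Projecting $B+\tau V_0$ onto the range of $B$ gives $B(I+\tau B^+V_0)$. So $\det(B^TB)^{1/2}$ is multiplied by at least $|p(\tau)|$, where $p(\tau)=\det(I+\tau B^+V_0)$.

Let $\lambda_j$ be the eigenvalues of $B^+V_0$, and let $z_1\ge z_2\ge\cdots$ be the singular values of $V_0$. By interlacing, the $j$th largest singular value of $B^+$ is at most $1/s_j$. The log-majorization inequalities of Weyl and Horn [Bh] give
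$$\sum_j\log(1+\Delta|\lambda_j|)\le\sum_j\log\Big(1+\frac{\Delta z_j}{s_j}\Big)\le\frac{\Delta^2|V_0|^2}{2\eta^2}+\frac12\sum_j\log\Big(1+\frac{\eta^2}{s_j^2}\Big).$$
The second step uses $(1+tt')^2\le(1+t^2)(1+t'^2)$. The first term on the right is at most $K$. For the second, use $\log(1+t)\le\frac t{1+t}(1+\log(1+t))$, together with $s_j>s/2$ and $k(\eta)\le K$. The total is at most $\ell=CK\log(e\eta/s)$. Lemma 8 now yields
$$\int_0^\Delta\tau^{d-1}\omega(A_\tau)\,d\tau\ge(c\,\Delta d^2/\ell^2)^d\,\omega(A).\tag{9}$$

*Step 3: integration.* Fix a good pair $(u,v)$ and a vector $\beta$. Let $I(\alpha)$ be the integral of $\omega f$ over $\alpha uv^T+u\beta^T+T^\perp$. We have $\Lambda\Delta\sqrt n\le d$. So for each $\alpha$ satisfying (8), inequality (9) and Lemma 6(b) give
$$\int\mathbf 1_{\mathcal E'}\mathbf 1\{|V|\le\Lambda\sqrt d\}\,\omega f\,dB\le\Big(\frac{C\ell^2}{\Delta d^2}\Big)^d\int_0^\Delta\tau^{d-1}I(\alpha+\tau)\,d\tau\le\Big(\frac{C\ell^2}{\Delta d^2}\Big)^d\int_0^\infty t^{d-1}I(t)\,dt.$$
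Multiply by $|S^{N-1}|\alpha^{d-1}$ and integrate over $\alpha\le\alpha_0$ and over $\beta,u,v$. Since (7) has total mass 1, this part of $\mathbb P(\mathcal E')$ is at most
$$\big(C\alpha_0\ell^2/(\Delta d^2)\big)^d.\tag{10}$$

It remains to treat the pairs that are not good and the exceptional sets of Lemma 6(a). On $\mathcal B$ we have $\omega\le(C_0\sqrt n)^{2n-1}(|\beta|^2+\eta^2)^{-n/2}$. Also
$$\int_{\mathbb R^{n-1}}(|\beta|^2+\eta^2)^{-n/2}d\beta=\frac{|S^{n-1}|}{2\eta}.$$
As in Section 4, their contribution is at most
$$C_0^ne^{-bn}\,\alpha_0^d\,n^{n-1/2}\,|S^{N-1}|\,|S^{n-1}|/\eta.$$
After enlarging $C_0$, this is at most $C_0^ne^{-bn}(\alpha_0/\sqrt n)^d$, which is at most (10). Substituting the values of $\alpha_0,\Delta,\ell$ in (10) and using the claim of Step 1 proves the lemma. ∎

*Proof of Proposition 4.* We may assume $\varepsilon\le r/4$, since otherwise the bound is trivial. Take $s=\varepsilon\sigma$ and $K=C\Lambda^2d\log(e/\varepsilon)$. Since $k(\eta)\le k(\sigma)\le K^*$, Proposition 7 gives $\mathbb P(\mathcal B,\ k(\eta)>K)\le\varepsilon^d$. As $\varepsilon\le s/\eta\le4\Lambda\varepsilon$, Lemma 9 then gives
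$$\mathbb P(\mathcal B,\ \varepsilon\sigma/2<s_1\le\varepsilon\sigma)\le(C\Lambda^8\hat\varepsilon)^d.$$
Apply this with $2^{-j}\varepsilon$ in place of $\varepsilon$, sum over $j\ge0$, and add $\mathbb P(\mathcal B^c)$. ∎

## 6. Proofs of Theorems 1 and 3

Tall matrices and matrices of bounded size are handled by the standard net argument. For isotropic log-concave $A$ and $L\ge1$,
$$\mathbb P(s_1\le\varepsilon\sigma,\ \|A\|\le L\sqrt N)\le(CL)^N\varepsilon^d.\tag{11}$$
Indeed, $\sigma\le2\sqrt N$, and $S^{n-1}$ has an $(\varepsilon/L)$-net of size at most $2n(3L/\varepsilon)^{n-1}$. For each net point $v$, the vector $Av$ is isotropic and log-concave, so (T1) gives $\mathbb P(|Av|\le3\varepsilon\sqrt N)\le(C\varepsilon)^N$. A union bound proves (11). If $N>2n$, then $N\le2d$, and the right side of (11) is at most $(CL^2\varepsilon)^d$.

*Proof of Theorem 1.* By (T3), $\mathbb P(\|A\|\ge C\sqrt{N/\kappa})\le e^{-3N}$. If $N>2n$, or if $N$ is bounded in terms of $\kappa$, use (11). Otherwise the standing assumptions hold with $L$ depending only on $\kappa$. Moreover $\Lambda$ is bounded in terms of $\kappa$, and $e^{-\kappa n^2/2}\le e^{-3N}$. Apply Proposition 4. ∎

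*Proof of Theorem 3.* We prove the second inequality first. We may assume that $N$ is large and, by (11), that $N\le2n$. By approximation we may assume that the law $\mu$ of $A$ has compact support.

We use Eldan's stochastic localization, in the form given in [BK, Section 2]. It produces random $t$-strongly log-concave probability measures $\mu_t$ with $\mathbb E\mu_t=\mu$. Their barycenters satisfy $a_0=0$ and $da_t=\operatorname{Cov}(\mu_t)\,d\mathsf B_t$ for a Brownian motion $\mathsf B$. By [BK, Proposition 2.3], with probability at least $1-CN^{-c}$,
$$\tfrac12I\preceq\operatorname{Cov}(\mu_t)\preceq2I\quad\text{for all }t\le c/\log^2N.$$

Let $r=(2L)^{-C_1}$ and $t=cr^2/\log^2N$. Stop $a$ when the covariance leaves the range above. Each unit linear functional of the stopped martingale has quadratic variation at most $4t$ at time $t$. By the exponential martingale inequality and the net bound in (T3), we get $\|a_t\|\le C\sqrt{tN}\le r\sqrt n$ outside an event of probability $CN^{-c}$.

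By Markov's inequality, $\mu_t(\|\cdot\|>L\sqrt N)\le\frac14$ outside an event of probability $4\,\mathbb P(\|A\|>L\sqrt N)$. Off these events, $\mu_t$ satisfies (H) with $2L$ in place of $L$. Since $L\le\log^3N$, we also have $n\ge r^{-2}$ and $e^{-tn^2/2}\le1/N$. With $\kappa=t$,
$$C\Lambda^8\le L^{C}\big(1+d^{-1}\log^2N\big)^4.$$
Apply Proposition 4 to $\mu_t$ and average. This proves the second inequality.

The Eldan–Lehec inequality, in the form [BK, Section 1.2], gives $\mathbb E\|A\|\le C\sqrt N\log N$. By Borell's lemma, $\mathbb P(\|A\|>\sqrt N\log^3N)\le2e^{-c\log^2N}$. Taking $L=\log^3N$ gives the first inequality. ∎

## 7. Proof of Theorem 2

Let $A$ have density proportional to
$$\exp\Big(-\tfrac12|A|^2-\sqrt N\,\|A\|_*\Big).$$
By orthogonal invariance, $A$ is centered and has covariance $\varsigma^2I$ for some $\varsigma>0$. Differentiating under dilation gives $\mathbb E|A|^2+\sqrt N\,\mathbb E\|A\|_*=Nn$. Since $\|A\|_*\le\sqrt n|A|$, we get $\varsigma^2\le1\le\varsigma^2+\varsigma$. So $\frac13\le\varsigma^2\le1$, and $A/\varsigma$ is isotropic and $\frac13$-strongly log-concave.

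It remains to show that $\mathbb Es_1(A)\le C\sigma$. Since $\mathbb Es_1\le\sqrt N$, we may assume that $N\le2n$ and that $n$ is large. Put $\bar k(\eta)=\mathbb Ek(\eta)$. Proposition 7, applied to $A/\varsigma$ with $\Lambda\le C$, gives
$$\bar k(t\sigma)\le Ctd\qquad(t\ge1).\tag{12}$$

The ordered singular values have density proportional to $e^{-H}$ on $\{0<s_1<\dots<s_n\}$, where
$$H=\sum_i\Big(\frac{s_i^2}2+\sqrt Ns_i-(d-1)\log s_i\Big)-\sum_{i<j}\big(\log(s_j-s_i)+\log(s_j+s_i)\big).$$

*A second moment bound.* The Hessian of $H$ satisfies
$$\langle\nabla^2H\,w,w\rangle\ge|w|^2+\sum_{i<j}\frac{(w_j-w_i)^2+(w_j+w_i)^2}{(s_i+s_j)^2}\ge w_1^2+\sum_{j\ge2}\frac{w_j^2}{2s_j^2}.$$
Let $\tilde k$ be $k(\eta)$ without its first term. The Brascamp–Lieb inequality [BL], $\operatorname{Var}F\le\mathbb E\langle(\nabla^2H)^{-1}\nabla F,\nabla F\rangle$, gives
$$\operatorname{Var}\tilde k\le8\,\mathbb E\sum_j\frac{\eta^4s_j^4}{(s_j^2+\eta^2)^4}\le8\bar k(\eta).$$
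The omitted term lies in $[0,1]$, so
$$\mathbb Ek(\eta)^2\le C\big(\bar k(\eta)^2+\bar k(\eta)\big).\tag{13}$$

*A differential inequality.* Integrate by parts against the vector field with components $\chi(s_i)$, where $\chi(s)=s/(s^2+\eta^2)$. There are no boundary terms, since $\chi(0)=0$ and the density vanishes where $s_i=s_j$. We obtain
$$\mathbb E\sum_i(s_i+\sqrt N)\chi(s_i)=\mathbb E\Big[\sum_i\Big(\chi'(s_i)+\frac{d-1}{s_i^2+\eta^2}\Big)+\sum_{i\ne j}\frac{\eta^2}{(s_i^2+\eta^2)(s_j^2+\eta^2)}\Big]\le\frac{d\,\bar k(\eta)+\mathbb Ek(\eta)^2}{\eta^2}.$$
Define
$$J(\eta)=\frac1{\sqrt N}\int_\eta^\infty\bar k(\zeta)\frac{d\zeta}{\zeta^2}=\frac1{\sqrt N}\,\mathbb E\sum_i\frac{\arctan(s_i/\eta)}{s_i}.$$
Since $y^{-1}\arctan y\le(1+2y)/(1+y^2)$, we have $\sqrt NJ(\eta)\le\bar k(\eta)/\eta+2\,\mathbb E\sum_i\chi(s_i)$. Combining this with the integration by parts and (13),
$$\eta^2N\,J(\eta)\le C\Big(\bar k(\eta)^2+(d+\eta\sqrt N)\,\bar k(\eta)\Big).\tag{14}$$

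By Jensen's inequality, $\bar k(\sqrt N)\ge n/2$. Since $\bar k$ is increasing, $J(\eta)\ge J(\sqrt N)\ge\frac14$ for $\eta\le\sqrt N$. Put $m=-\eta J'(\eta)=\bar k(\eta)/(\eta\sqrt N)$. For $d/\sqrt N\le\eta\le\sqrt N$, inequality (14) gives $J\le C(m^2+m)$, and hence $m\ge c\sqrt J$. Integrating in $\log\eta$, we find
$$J(\sigma)\ge J(d/\sqrt N)\ge c\log^2(2N/d).$$
Now (14) at $\eta=\sigma$ gives $cd^2\le\bar k(\sigma)^2+d\,\bar k(\sigma)$. Therefore
$$\bar k(\sigma)\ge cd.\tag{15}$$

*Conclusion.* On $\{s_1>t\sigma\}$ we have $k(\sigma)\le2k(t\sigma)/t^2$. By (12), this event contributes at most $Cd/t$ to $\bar k(\sigma)$. Fix a large absolute constant $t$. Then (15) gives $\mathbb E[k(\sigma)\mathbf 1\{s_1\le t\sigma\}]\ge cd$. By (12) and (13), $\mathbb Ek(\sigma)^2\le Cd^2$. Cauchy–Schwarz now yields $\mathbb P(s_1\le t\sigma)\ge c$.

Finally, $H$ is convex, so $s_1$ has a log-concave law and a log-concave survival function. Hence $\mathbb P(s_1>yt\sigma)\le(1-c)^y$ for $y\ge1$, and $\mathbb Es_1\le C\sigma$. ∎
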